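\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{mathrsfs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Hopf--Krickeberg mixing and the $\alpha$-Farey map]{On Hopf--Krickeberg mixing and the universality of the $\alpha$-Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which infinite measure preserving transformations are mixing in the sense of Hopf and Krickeberg for some choice of topology: they are exactly the transformations of zero type. Any sufficiently slow regularly varying rate of mixing can be prescribed. Moreover, every conservative invertible transformation of zero type is the natural extension of the $\alpha$-Farey map, equipped with a suitable mixing invariant measure. In particular, a conservative Hopf--Krickeberg mixing transformation need not be ergodic. This answers a question of Aaronson.
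\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an interval map with a sufficiently sticky indifferent fixed point, the absolutely continuous invariant measure is infinite and the iterates of the transfer operator $\widehat{T}$ tend to zero. Much of the theory of such maps is devoted to finding a sequence $(u_{n})$ for which
\begin{equation}\label{eq:dual}
\lim_{n \to \infty} u_{n}^{-1} \widehat{T}^{n}(f) = \int f \dd\mu
\end{equation}
uniformly away from the fixed point, for all sufficiently regular observables $f$.

The first results of this kind are due to Thaler \cite{T}. Melbourne and Terhesiu \cite{MT} and Gou\"ezel \cite{G} obtained \eqref{eq:dual} for large classes of maps, by extending the renewal theorems of Garsia and Lamperti \cite{GL}, Erickson \cite{E} and Doney \cite{D} to operators. Kautzsch, Kesseb\"ohmer, Samuel and Stratmann \cite{KKSS} studied the admissible observables for $\alpha$-Farey maps. They found that \eqref{eq:dual} can be destroyed by placing a small amount of mass on long blocks of consecutive atoms near the fixed point \cite[Theorem 1.3(iii)]{KKSS}.

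One of the main reasons for the interest in \eqref{eq:dual} is that it yields, after integration,
\begin{equation}\label{eq:HK}
\lim_{n \to \infty} u_{n}^{-1} \mu(A \cap T^{-n}B) = \mu(A)\mu(B)
\end{equation}
for all relatively compact Borel sets $A$ and $B$ whose boundaries are null sets. A transformation preserving a locally finite measure on a locally compact Polish space is called \textit{Hopf--Krickeberg mixing with rate} $(u_{n})$ if \eqref{eq:HK} holds. This notion originates in an example of Hopf \cite[\S 17]{H} and was formalised by Krickeberg \cite{Kri}. It has become the standard substitute for strong mixing in infinite measure, see for instance \cite{A26,F,MT,OP}. The topology cannot be removed from the definition, because the weakly wandering sets of Hajian and Kakutani \cite{HK} violate \eqref{eq:HK}.

It is therefore natural to ask what \eqref{eq:HK} says about the measure preserving transformation itself. For a probability measure it is equivalent to strong mixing. For an infinite measure, Aaronson \cite{A13} showed that it implies rational weak mixing, provided that the transformation is rationally ergodic in a way compatible with the topology. Without such an assumption it has been unknown even whether a conservative Hopf--Krickeberg mixing transformation must be ergodic \cite[Section 1.4]{A26}. In this paper we characterise Hopf--Krickeberg mixing up to isomorphism. The underlying observation is that long blocks of small mass, which destroy the asymptotics in \cite{KKSS}, can equally well be used to create them.

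Throughout, a \textit{system} $(X, \mathscr{B}, \mu, T)$ consists of a standard Borel space, an infinite, $\sigma$-finite, non-atomic measure, and a measure preserving transformation. We do not assume that $T$ is invertible, conservative or ergodic. The system is of \textit{zero type} \cite{HK,KS} if
\[
\lim_{n \to \infty} \mu(A \cap T^{-n}B) = 0
\]
for all sets $A$ and $B$ of finite measure. A \textit{model} of the system is an isomorphic system $(Z, \nu, S)$ in which $Z$ is a compact metric space, $S$ is continuous and has a fixed point $0$, and $\nu$ is finite on compact subsets of $Z \setminus \{0\}$. The model is \textit{mixing} if it is Hopf--Krickeberg mixing on $Z \setminus \{0\}$. An \textit{exhaustion} is an increasing sequence $(X_{k})_{k \in \N}$ of sets of finite measure which covers $X$ up to a null set. We call a positive sequence $(u_{n})_{n \in \N}$ \textit{admissible} if it is non-increasing, tends to zero and is regularly varying of order $-\gamma$ for some $\gamma \in [0, 1)$.

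We also recall the $\alpha$-Farey maps from \cite{KMS,KKSS}. Let $1 = t_{1} > t_{2} > \cdots$ be a null sequence such that $w_{n} \coloneqq t_{1} + \dots + t_{n}$ tends to infinity. Let $\alpha$ be the partition into the intervals $A_{n} \coloneqq [t_{n+1}, t_{n})$, of lengths $a_{n}$. The $\alpha$-\textit{Farey map} $F_{\alpha}$ is the continuous self-map of $[0, 1]$ which sends $\overline{A}_{1}$ affinely and decreasingly onto $[0, 1]$, and each $A_{n+1}$ affinely and increasingly onto $A_{n}$. It preserves the infinite measure $\mu_{\alpha}$ with density $t_{n}/a_{n}$ on $A_{n}$. For $\delta \in (0, 1]$, it is $\delta$-\textit{expansive} if $(a_{n})$ is regularly varying of order $-(1+\delta)$. By a \textit{Farey measure} we mean an infinite, non-atomic, conservative $F_{\alpha}$-invariant measure which has full support and is finite on compact subsets of $(0, 1]$. Thus $\mu_{\alpha}$ is one example.

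Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
For a system $(X, \mathscr{B}, \mu, T)$ the following are equivalent.
\begin{enumerate}[label={(\roman*)},leftmargin=*]
\item\label{m1} The system is of zero type.
\item\label{m2} The system has a mixing model.
\end{enumerate}
If $T$ is conservative and invertible, then, for any given $\alpha$, they are also equivalent to:
\begin{enumerate}[label={(\roman*)},leftmargin=*,start=3]
\item\label{m3} There is a Farey measure $\nu$ such that $(F_{\alpha}, \nu)$ is Hopf--Krickeberg mixing on $(0, 1]$ and has natural extension isomorphic to $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rates}
Let $(u_{n})$ be admissible.
\begin{enumerate}[label={(\roman*)},leftmargin=*]
\item\label{r1} If a system has an exhaustion with $\mu(X_{k} \cap T^{-n}X_{k}) = o(u_{n})$ for each $k$, then it has a mixing model with rate $(u_{n})$. Conversely, if it has such a model, then it has an exhaustion with $\mu(X_{k} \cap T^{-n}X_{k}) = O(u_{n})$ for each $k$.
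\item\label{r2} A $\delta$-expansive system $(F_{\alpha}, \mu_{\alpha})$ has a mixing model with rate $(u_{n})$ if $w_{n}u_{n} \to \infty$. It has no such model if $\liminf_{n} w_{n}u_{n} = 0$.
\item\label{r3} For every $\alpha$ there is a Farey measure $\nu$ such that $(F_{\alpha}, \nu)$ is conservative and Hopf--Krickeberg mixing with rate $(u_{n})$, but is not ergodic.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rates}\ref{r3} answers the question from \cite{A26} in the negative. The counterexample can be put into a classical form. The homeomorphism $x \mapsto \nu([x, 1])$ conjugates $F_{\alpha}$ to a map $f$ of the half-line which, like $x \mapsto \lvert x - 1/x \rvert$, has two continuous monotone branches and preserves Lebesgue measure. This map is conservative and satisfies \eqref{eq:HK} for all bounded Jordan measurable sets, say with $u_{n} = n^{-1/2}$, and yet it is not ergodic. Our construction gives no smoothness, and we do not know whether there is a smooth example.
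\end{remark}

\begin{remark}
Let $T_{0}$ be the natural extension of $(F_{\alpha}, \mu_{\alpha})$, which is an aperiodic null recurrent Markov shift. For every automorphism $R$ of a standard probability space, $T_{0} \times R$ is conservative and of zero type, so Theorem~\ref{thm:main}\ref{m3} applies. If $R$ is the identity on $[0, 1]$, we obtain a mixing Farey measure with no ergodic component of positive measure. If $R$ exchanges two points, we obtain one for which $F_{\alpha}$ is ergodic and $F_{\alpha}^{2}$ is not. Further, by Theorem~\ref{thm:rates}\ref{r1}, the translation $x \mapsto x + 1$ of the real line has a mixing model with every admissible rate. Hence divergence of $\sum u_{n}$ does not force conservativity.
\end{remark}

\begin{remark}
In the conservative case, the validity of \eqref{eq:dual} for continuous observables of compact support implies pointwise dual ergodicity with return sequence $\sum_{k \leq n} u_{k}$, see \cite[Section 1.4]{A26}. It thus implies ergodicity, and ties the rate to an isomorphism invariant. Theorem~\ref{thm:rates} shows that both conclusions are lost in passing from \eqref{eq:dual} to \eqref{eq:HK}.
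\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is a realisation theorem in the tradition of Jewett \cite{J} and Krieger \cite{Kr}, from which we borrow the technique of writing names on towers. The closest results known to us are Lehrer's topologically mixing models in finite measure \cite{L} and Yuasa's strictly ergodic models in infinite measure \cite{Y}. Neither concerns the asymptotics of correlations. Lemma~\ref{lem:generator} below is a variant of Krengel's two-set generator theorem \cite{Kre}.
\end{remark}

The idea of the proof is that a tower of height $N$ and mass $m$ contributes $m(1 - n/N)$ to the correlations at a time $n < N$. This is linear in the mass, so a sequence of towers of small total mass can dominate all correlations of the original system. On the towers we write random words of finite range of dependence, whose statistics imitate those of the process under construction. The towers are positioned so that different passages through them are only weakly correlated.

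Section~\ref{sec:pre} contains three preparatory lemmas. The construction is carried out in Section~\ref{sec:towers}, and both theorems are deduced from it in Section~\ref{sec:proofs}.

\begin{notation}
We identify sets with their indicator functions. For non-negative bounded integrable functions $f$ and $g$, and $n \in \Z$, put
\[
\langle f, g \rangle_{n} \coloneqq \int f \circ T^{p} \cdot g \circ T^{p+n} \dd\mu,
\]
where $p \geq \max\{0, -n\}$ is arbitrary. Then $\langle f, g \rangle_{n} = \langle g, f \rangle_{-n}$ and $\langle f \circ T^{p}, g \circ T^{p'} \rangle_{n} = \langle f, g \rangle_{n + p' - p}$. If $T$ is invertible, the \textit{translates} of a set $A$ are the sets $T^{n}A$ with $n \in \Z$. For regular variation and Karamata's theorem we refer to \cite{BGT}.
\end{notation}

\section{Admissible rates and random thinning}\label{sec:pre}

\begin{lemma}\label{lem:RV}
\mbox{}
\begin{enumerate}[label={(\roman*)},leftmargin=*]
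\item\label{RV1} Given countably many non-negative null sequences, there is a slowly varying admissible sequence $(\ell_{n})$ such that each of them is $o(\ell_{n})$.
\item\label{RV2} Let $(v_{n})$ be admissible, and set $v_{0} \coloneqq v_{1}$ and $v_{-n} \coloneqq v_{n}$. There is a constant $C_{0}$ such that, for every finite interval $J \subset \Z$ and every $n \in J$,
\begin{equation}\label{eq:average}
\sum_{i \in J} v_{i} \leq C_{0} \lvert J \rvert v_{n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{RV1}, let $n_{1} \coloneqq 1$. For $i \geq 2$ choose $n_{i} \geq i n_{i-1}$ such that the first $i$ sequences are at most $i^{-2}$ from $n_{i}$ onwards. Then set $\ell_{n} \coloneqq 1/i$ for $n_{i} \leq n < n_{i+1}$.

For \ref{RV2}, note that $v_{i} = O(v_{n})$ uniformly for $\lvert i \rvert \geq \lvert n \rvert/2$. This settles the case $\lvert J \rvert \leq \lvert n \rvert/2$. Otherwise, by monotonicity and Karamata's theorem, the sum is at most $\sum_{\lvert i \rvert \leq \lvert J \rvert} v_{i} = O(\lvert J \rvert v_{\lvert J \rvert}) = O(\lvert J \rvert v_{n})$.
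\end{proof}

The $j$-th tower will have height $j^{2}$ and mass close to $m_{j}$, and the density of ones written on it will be of order $1/L_{j}$. These parameters are supplied by the next lemma.

\begin{lemma}\label{lem:weights}
Let $(u_{n})$ be admissible. There are numbers $\epsilon_{j} > 0$ and integers $L_{j} \to \infty$, with $1 \leq L_{j} \leq j^{1/4}$, such that $m_{j} \coloneqq L_{j}^{2}\epsilon_{j}$ is summable and
\begin{gather}
\sum_{j \colon j^{2} > n} \epsilon_{j} \left(1 - \frac{n}{j^{2}}\right) \sim u_{n}, \label{eq:mainsum}\\
\sum_{j \colon j^{2} > n/2} \frac{m_{j}}{j} + \sum_{j \colon L_{j} > n/2} m_{j} = o(u_{n}). \label{eq:errorsum}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying by $1 + 1/n$, we may assume that $(u_{n})$ is strictly decreasing. Let $-\gamma$ be its order and put $\epsilon_{j} \coloneqq (1 + \gamma)(u_{j^{2}} - u_{(j+1)^{2}})$. For $y \geq 1$, the quantity $u_{n}^{-1}\sum_{j^{2} > ny} \epsilon_{j}$ is at most $1 + \gamma$ and tends to $(1 + \gamma)y^{-\gamma}$. By dominated convergence,
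\[
\frac{1}{u_{n}} \sum_{j^{2} > n} \epsilon_{j} \left(1 - \frac{n}{j^{2}}\right)
= \int_{1}^{\infty} \frac{1}{u_{n}} \sum_{j^{2} > ny} \epsilon_{j} \, \frac{\mathrm{d}y}{y^{2}}
\longrightarrow (1 + \gamma) \int_{1}^{\infty} y^{-2-\gamma} \dd y = 1.
\]
Next choose integers $1 = J_{1} < J_{2} < \cdots$ with $J_{l} \geq l^{4}$ and $u_{J_{l+1}^{2}} \leq u_{J_{l}^{2}}/2$, and set $L_{j} \coloneqq l$ for $J_{l} \leq j < J_{l+1}$. Grouping terms according to the value of $L_{i}$ gives
\[
\sum_{i \geq j} m_{i} \leq (1 + \gamma) \sum_{s \geq 0} (L_{j} + s)^{2} \, 2^{1-s} u_{j^{2}} = O(L_{j}^{2} u_{j^{2}}).
\]
In particular, $(m_{j})$ is summable. Since $L_{j}^{2} \leq j^{1/2}$, the first sum in \eqref{eq:errorsum} is $O(n^{-1/4}u_{n})$. Taking $j = J_{l}$ with $l = \lfloor n/2 \rfloor + 1$ shows that the second is $O(n^{2}2^{-n/2})$, which is $o(u_{n})$.
\end{proof}

Although $T$ may have no independence at all, it has subsets which look like an independent thinning for any prescribed finite length of time.

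\begin{lemma}\label{lem:thin}
Let the system be of zero type. Let $\varrho \colon X \to [0, 1]$ be measurable, and assume that $P \coloneqq \{\varrho > 0\}$ has finite positive measure. Let $\mathcal{U}$ be a finite family of sets of finite measure, and let $N \in \N$ and $\eta > 0$. Then there is a set $B \subseteq P$ with $\lvert \mu(B) - \int \varrho \dd\mu \rvert \leq \eta$ and
\[
\langle U, B \rangle_{n} \leq 2 \langle U, \varrho \rangle_{n} \quad (U \in \mathcal{U},\ \lvert n \rvert \leq N),
\qquad
\langle B, B \rangle_{n} \leq 2 \langle \varrho, \varrho \rangle_{n} \quad (0 < \lvert n \rvert \leq N).
\]
\end{lemma}

\begin{proof}
Identify $X$ with a Borel subset of $[0, 1)$. For $s \in \N$, attach independent random variables, uniform on $[0, 1]$, to the dyadic intervals of length $2^{-s}$. Let $B_{s}$ be the set of those $x$ for which the variable attached to the interval containing $x$ is less than $\varrho(x)$. For finitely many distinct points $x$ and all large $s$, the events $\{x \in B_{s}\}$ are independent and have probabilities $\varrho(x)$.

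Let $d \in \{1, 2\}$, and let $\kappa$ be a finite measure on $P^{d}$ which has non-atomic marginals and, if $d = 2$, does not charge the diagonal. Then $\kappa \otimes \kappa$-almost every point has $2d$ distinct coordinates. By Fubini's theorem and dominated convergence, the first and second moments of $\kappa(B_{s}^{d})$ converge to $\int \varrho^{\otimes d} \dd\kappa$ and to its square. So $\kappa(B_{s}^{d}) \to \int \varrho^{\otimes d} \dd\kappa$ in probability. The limit vanishes only if $\kappa = 0$.

Apply this with $d = 1$ to the restrictions to $P$ of $\mu$ and of the measures $\langle U, \cdot \rangle_{n} \leq \mu$. Apply it with $d = 2$ to the images of $\mu\vert_{P \cap T^{-n}P}$ under $x \mapsto (x, T^{n}x)$, for $1 \leq n \leq N$. The latter do not charge the diagonal, since the periodic points of a system of zero type form a null set. Only finitely many measures are involved, so for large $s$ the set $B_{s}$ has all the required properties with positive probability.
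\end{proof}

\section{Creating the asymptotics: the tower construction}\label{sec:towers}

Let $I$ be either $\{1\}$ or $\N$, and put $I_{k} \coloneqq I \cap [1, k]$. Let $\Omega \coloneqq \{0, 1\}^{I \times \N_{0}}$, and let $\sigma$ be the shift in the second index. A \textit{pattern} of size $(k, r)$ is a \textit{non-zero} matrix $\xi \in \{0, 1\}^{I_{k} \times \{0, \dots, r-1\}}$, and $[\xi] \subset \Omega$ is the corresponding cylinder. Given sets $(E_{k})_{k \in I}$ of finite measure, the \textit{name} of $x \in X$ is
\[
\pi(x) \coloneqq \big(\mathds{1}_{E_{k}}(T^{i}x)\big)_{k \in I,\, i \in \N_{0}}.
\]
The \textit{distribution} of the family is $\mu \circ \pi^{-1}$. It is $\sigma$-invariant and finite on the cylinder of every pattern.

\begin{proposition}\label{prop:paint}
Let the system be of zero type and let $(u_{n})$ be admissible. Let $(D_{k})_{k \in I}$ be sets of finite measure with $\mu(D_{1}) > 0$ and $\mu(D_{k} \cap T^{-n}D_{l}) = o(u_{n})$ for all $k, l \in I$. Then there are sets $E_{k} \supseteq D_{k}$ of finite measure, with distribution $\nu$, such that the following hold.
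\begin{enumerate}[label={(\roman*)},leftmargin=*]
\item\label{p1} For all patterns $\xi$ and $\zeta$ we have $u_{n}^{-1}\nu([\xi] \cap \sigma^{-n}[\zeta]) \to \nu[\xi]\,\nu[\zeta]$.
\item\label{p2} If $I = \N$, then $\mu(E_{k} \setminus D_{k}) \to 0$ as $k \to \infty$.
\item\label{p3} Suppose that $I = \{1\}$, that $T$ is invertible and that $D_{1} \cap T^{-1}D_{1} = \emptyset$. Then $D_{1}$ lies in the $\sigma$-algebra generated by the translates of $E_{1}$, and $\nu[\xi] > 0$ for every pattern $\xi$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. Put $Q_{k} \coloneqq \bigcup_{l \in I_{k}} D_{l}$ for $k \in \N$. Apply Lemma~\ref{lem:RV}\ref{RV1} to the sequences $\langle Q_{k}, Q_{k} \rangle_{n}/u_{n}$, set $v_{n} \coloneqq \ell_{n}u_{n}$, and extend $v$ to $\Z$ as in Lemma~\ref{lem:RV}\ref{RV2}. Then $v$ satisfies \eqref{eq:average}, and
\begin{equation}\label{eq:v}
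v_{n} = o(u_{\lvert n \rvert}) \quad \text{and} \quad \langle Q_{k}, Q_{k} \rangle_{n} = o(v_{n}) \quad \text{as } \lvert n \rvert \to \infty, \text{ for each } k.
\end{equation}
Take $\epsilon_{j}$, $L_{j}$ and $m_{j}$ from Lemma~\ref{lem:weights} and put $b_{j} \coloneqq m_{j}/j^{2}$. Fix $j_{0} \geq 64$ such that $b_{j} \leq \min\{1, \mu(D_{1})\}$ for $j \geq j_{0}$. In this section the indices $j$ and $j'$ are always at least $j_{0}$.

\subsection{Positioning the towers}

Given sets $B_{j}$, we define the \textit{levels} $H_{j,i}$, the \textit{towers} $W_{j}$ and the sets $V_{j}$ by
\[
H_{j,i} \coloneqq T^{-(j^{2}-1-i)}B_{j} \quad (0 \leq i < j^{2}), \qquad
W_{j} \coloneqq \bigcup_{i} H_{j,i}, \qquad
V_{j} \coloneqq Q_{j} \cup \bigcup_{j' < j} W_{j'}.
\]
Note that $H_{j,i} = T^{-1}H_{j,i+1}$ for $i < j^{2} - 1$.

\begin{lemma}\label{lem:towers}
The sets $B_{j}$ can be chosen with the following properties.
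\begin{description}[leftmargin=*]
\item[(T1)] $\lvert \mu(B_{j}) - b_{j} \rvert \leq 2^{1-j}b_{j}$.
\item[(T2)] The levels of $W_{j}$ are pairwise disjoint and $\mu(W_{j} \cap V_{j}) \leq 2^{-j}$. If $T$ is invertible, then $W_{j} \cap V_{j} = \emptyset$.
\item[(T3)] There are constants $C$ and $C_{k}$ such that, for all $j$, $j'$, $k$ and all $n \in \Z$,
\[
\langle Q_{k}, B_{j} \rangle_{n} \leq C_{k} b_{j} v_{n},
\qquad
\langle B_{j'}, B_{j} \rangle_{n} \leq C b_{j'} b_{j} v_{n} \quad \text{unless } j' = j \text{ and } n = 0.
\]
\end{description}
\end{lemma}

\begin{proof}
For $K \in \N$, consider the probability density
\[
g_{K} \coloneqq \frac{1}{K\mu(D_{1})} \sum_{p = 0}^{K-1} \mathds{1}_{D_{1}} \circ T^{p}.
\]
Put $c \coloneqq \max\{1, C_{0}/\mu(D_{1})\}$. By \eqref{eq:average}, for every $K$ and every $\lambda > 0$,
\begin{equation}\label{eq:spread}
\langle f, D_{1} \rangle_{n} \leq \lambda v_{n} \ \text{ for all } n \in \Z
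\quad \Longrightarrow \quad
\langle f, g_{K} \rangle_{n} \leq c \lambda v_{n} \ \text{ for all } n \in \Z.
\end{equation}
Using \eqref{eq:v}, choose $c_{k} \geq 1$ with $\langle Q_{k}, Q_{k} \rangle_{n} \leq c_{k}v_{n}$ for all $n \in \Z$.

We construct the sets $B_{j}$ inductively, each inside a finite union of preimages of $D_{1}$. Suppose that $B_{j'}$ is known for $j' < j$, so that $V_{j}$ is known. As the system is of zero type, we can choose $K$ so large that $g \coloneqq g_{K}$ satisfies
\begin{equation}\label{eq:K}
\sum_{p = 0}^{j^{2}-1} \big( \langle V_{j}, g \rangle_{p} + \langle g, g \rangle_{p} \big) \leq 2^{-j-1}.
\end{equation}
The set $Q \coloneqq \{g > 0\} \cup Q_{j} \cup \bigcup_{j' < j} B_{j'}$ lies in a finite union of preimages of $Q_{j}$. By \eqref{eq:v} there is hence an $N \geq j^{2}$ with
\begin{equation}\label{eq:N}
\langle Q, Q \rangle_{n} \leq b_{j'} b_{j} v_{n} \quad \text{for all } j' \leq j \text{ and } \lvert n \rvert > N.
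\end{equation}
Let $B$ be given by Lemma~\ref{lem:thin} for this $N$, for $\varrho \coloneqq b_{j}g$ and $\eta \coloneqq 2^{-j}b_{j}$, and for the family consisting of $V_{j}$, the sets $Q_{k}$ with $k \leq j$ and the sets $B_{j'}$ with $j' < j$. We obtain $B_{j}$ by removing from $B$ the sets $T^{-p}B$ with $0 < p < j^{2}$ and, if $T$ is invertible, also the sets $T^{p}V_{j}$ with $0 \leq p < j^{2}$. By \eqref{eq:K},
\[
\sum_{0 < p < j^{2}} \langle B, B \rangle_{p} + \sum_{0 \leq p < j^{2}} \langle V_{j}, B \rangle_{p} \leq 2^{-j}b_{j},
\]
and (T1) and (T2) follow.

For (T3), we use Lemma~\ref{lem:thin} and \eqref{eq:spread} when $\lvert n \rvert \leq N$, and \eqref{eq:N} when $\lvert n \rvert > N$. This first gives
\[
\langle Q_{k}, B_{j} \rangle_{n} \leq 2 c c_{k} b_{j} v_{n} \quad (k \leq j,\ n \in \Z).
\]
The same inequality at an earlier stage $j'$, with $k = 1$, reads $\langle B_{j'}, D_{1} \rangle_{n} \leq 2 c c_{1} b_{j'} v_{n}$. Hence $\langle B_{j'}, B_{j} \rangle_{n} \leq 4 c^{2} c_{1} b_{j'} b_{j} v_{n}$ for all $n \in \Z$. Two applications of \eqref{eq:spread} give $\langle g, g \rangle_{n} \leq c^{2}c_{1}v_{n}$, so the same bound holds for $j' = j$ and $n \neq 0$. The case $j' > j$ follows by symmetry. Finally, for fixed $k$, each of the finitely many $j < k$ satisfies $\langle Q_{k}, B_{j} \rangle_{n} = O(v_{n})$ by \eqref{eq:v}, and is covered by enlarging $C_{k}$.
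\end{proof}

\subsection{Writing words on the towers}

We construct increasing sets $E_{k}^{(j)}$, starting from $E_{k}^{(j_{0}-1)} \coloneqq D_{k}$. Suppose that the family $(E_{k}^{(j-1)})_{k \in I}$ is known, and let $\nu_{j-1}$ be its distribution.

Independently for each $t \in \Z$ and each pattern $\omega$ of size $(j, L_{j})$, place a Poisson distributed number of copies of $\omega$, with mean $\nu_{j-1}[\omega]/L_{j}^{2}$, on the columns $t, \dots, t + L_{j} - 1$. Let $Y_{j} \in \{0, 1\}^{I \times \Z}$ be the random array which has a one wherever at least one copy has a one. It is stationary, its rows beyond the $j$-th vanish, and groups of columns at mutual distance at least $L_{j}$ are independent.

From $Y_{j}$ we form a random word $Y_{j}^{*}$, with columns $0, \dots, j^{2} - 1$, as follows.
\begin{enumerate}[label={(\alph*)},leftmargin=*]
\item The columns $2j, \dots, j^{2} - 2j - 1$ are copied from $Y_{j}$. However, if their first row contains at least $\sqrt{j}$ consecutive ones, then they are all set to zero, and we say that $Y_{j}$ is \textit{rejected}.
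\item The first row of the columns $0, \dots, 2j - 1$ consists of the \textit{flag} $0\,1^{j}\,0$, then the binary expansion of $j$, and then zeros.
\item All other entries are zero.
\end{enumerate}
Since $j \geq 64$, the binary expansion of $j$ has fewer than $\sqrt{j}$ digits, and it is followed by at least one zero. The flag and the rejection rule are needed only for Proposition~\ref{prop:paint}\ref{p3}.

The word $Y_{j}^{*}$ takes finitely many values $y$. Partition $B_{j}$ into sets $B_{j,y}$ of measure $\mu(B_{j})\PP(Y_{j}^{*} = y)$. We say that the points of $T^{-(j^{2}-1-i)}B_{j,y} \subseteq H_{j,i}$ \textit{carry} the word $y$. Define
\[
E_{k}^{(j)} \coloneqq E_{k}^{(j-1)} \cup \bigcup_{y,\, i \colon y_{k,i} = 1} T^{-(j^{2}-1-i)}B_{j,y},
\qquad
E_{k} \coloneqq \bigcup_{j} E_{k}^{(j)}.
\]
From now on, $\pi$ and $\nu$ refer to the family $(E_{k})$. By construction and (T1),
\begin{equation}\label{eq:small}
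E_{k} \setminus D_{k} \subseteq \bigcup_{j \geq k} W_{j} \quad \text{and} \quad \mu(W_{j}) \leq 2m_{j}.
\end{equation}
In particular, $M_{k} \coloneqq \sum_{l \in I_{k}} \mu(E_{l})$ is finite. We say that an array \textit{shows} a pattern of size $(k, r)$ \textit{at} $i$ if it agrees with that pattern on $I_{k} \times \{i, \dots, i + r - 1\}$.

\begin{lemma}\label{lem:Poisson}
For every pattern $\xi$, as $j \to \infty$,
\[
L_{j}\,\PP(Y_{j} \text{ shows } \xi \text{ at } 0) \to \nu[\xi]
\quad \text{and} \quad
L_{j}^{2}\,\PP(Y_{j} \text{ is rejected}) \to 0.
\]
\end{lemma}

\begin{proof}
Let $\xi$ have size $(k, r)$, and let $j \geq k$ be so large that $L \coloneqq L_{j} \geq r$. Consider the copies which put a one into the window $I_{k} \times \{0, \dots, r-1\}$. By invariance of $\nu_{j-1}$, their number is Poisson distributed with mean at most $rM_{k}/L$. Fewer than $2r$ values of $t$ give a copy which covers the window only partly, and these contribute at most $2r^{2}M_{k}/L^{2}$ to the mean. So, outside an event of probability $O(L^{-2})$, at most one copy puts a one into the window, and it covers the whole window. The number of copies which cover the window and agree there with $\xi$ is Poisson distributed with mean $(L - r + 1)\nu_{j-1}[\xi]/L^{2}$. Therefore
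\[
\PP(Y_{j} \text{ shows } \xi \text{ at } 0) = \nu_{j-1}[\xi]/L + O(L^{-2}),
\]
with an implied constant independent of $j$. Since $\mu(E_{l} \setminus E_{l}^{(j-1)}) \to 0$ for each $l$, we have $\nu_{j-1}[\xi] \to \nu[\xi]$. This proves the first claim.

For large $j$, each entry in the first row of $Y_{j}$ equals one with probability at most $M_{1}/L \leq 1/2$. Among at least $\sqrt{j}$ consecutive entries there are at least $\sqrt{j}/L \geq j^{1/4}$ independent ones. Hence the probability of rejection is at most $j^{2}2^{-j^{1/4}}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:paint}}

\begin{proof}[Proof of Proposition~\ref{prop:paint}\ref{p1}]
The cylinder of a pattern is a finite disjoint union of cylinders of patterns of any larger size. We may thus assume that $\xi$ and $\zeta$ have the same size $(k, r)$. Let $n > \max\{2r, k^{2}, j_{0}^{2}\}$ and put
\[
G \coloneqq \pi^{-1}([\xi] \cap \sigma^{-n}[\zeta]).
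\]
Call a pair $(j, i)$ \textit{inner} if $i \geq 2j$ and $i + n + r \leq j^{2} - 2j$. Let $H$ be the union of the levels $H_{j,i}$ over all inner pairs.

\textit{Step 1. We show that $\mu(G \setminus H) = o(u_{n})$.} We refer to $Q_{k}$ and to the levels of the towers as \textit{pieces}. Let $x \in G$. As $\xi$ and $\zeta$ are non-zero, there are $s, s' \in \{0, \dots, r-1\}$ and pieces $U$, $U'$ with $T^{s}x \in U$ and $T^{n+s'}x \in U'$. It suffices to treat fixed $s$ and $s'$. Put $n' \coloneqq n + s' - s > n/2$, and call $(U, U')$ \textit{linked} if it is of the form $(H_{j,i}, H_{j,i+n'})$.

The points belonging to a given pair $(U, U')$ have measure at most $\langle U, U' \rangle_{n'}$. The linked pairs correspond exactly to the exceptional case in (T3). By \eqref{eq:average},
\[
\sum_{p < j^{2}} v_{n' \pm p} \leq C_{0} j^{2} v_{n'}
\quad \text{and} \quad
\sum_{p < j^{2}} \sum_{p' < j'^{2}} v_{n' + p' - p} \leq C_{0}^{2} j^{2} j'^{2} v_{n'},
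\]
where $p$ and $p'$ are non-negative. Hence, with $m \coloneqq \sum_{j} j^{2}b_{j} < \infty$, the sum of $\langle U, U' \rangle_{n'}$ over all pairs which are not linked is at most
\[
\langle Q_{k}, Q_{k} \rangle_{n'} + \big(2C_{0}C_{k}m + C_{0}^{2}Cm^{2}\big) v_{n'}.
\]
This is $o(u_{n})$ by \eqref{eq:v}.

For a linked pair we have $j^{2} > n/2$ and $0 \leq i < j^{2} - n'$. If $(j, i - s)$ is inner, then $x \in H_{j,i-s} \subseteq H$. For each $j$ this leaves at most $4j + 2r$ values of $i$. By (T1) and \eqref{eq:errorsum}, the corresponding points have measure at most $\sum_{j^{2} > n/2} 2(4j + 2r)b_{j} = o(u_{n})$.

\textit{Step 2. We remove the overlaps.} Let $O \coloneqq \bigcup_{j^{2} > n} (W_{j} \cap V_{j})$. By (T2),
\begin{equation}\label{eq:overlap}
\mu(O) \leq \sum_{j^{2} > n} \mu(W_{j} \cap V_{j}) \leq 2^{1 - \sqrt{n}} = o(u_{n}).
\end{equation}
If $j^{2} > n$, then a point of $W_{j} \setminus O$ lies neither in $Q_{k}$ nor in any other tower. Its membership of the sets $E_{l}$, for $l \in I_{k}$, is therefore given by the word which it carries.

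For an inner pair $(j, i)$, let $G_{j,i}$ be the set of points of $H_{j,i}$ which carry a word showing $\xi$ at $i$ and $\zeta$ at $i + n$. By the preceding remark, $G \cap H$ and $\bigcup G_{j,i}$ agree outside $\bigcup_{s < r} (T^{-s}O \cup T^{-n-s}O)$. For fixed $j$ the sets $G_{j,i}$ are disjoint, so $\mu(\bigcup G_{j,i})$ differs from $\sum \mu(G_{j,i})$ by at most the sum in \eqref{eq:overlap}. Together with Step 1 this yields
\begin{equation}\label{eq:inner}
\mu(G) = \sum_{(j,i) \text{ inner}} \mu(B_{j})\, \PP(Y_{j}^{*} \text{ shows } \xi \text{ at } i \text{ and } \zeta \text{ at } i + n) + o(u_{n}).
\end{equation}

\textit{Step 3. We evaluate the sum.} By \eqref{eq:errorsum}, the terms with $L_{j} > n/2$ contribute $o(u_{n})$. If $L_{j} \leq n/2$, then the two windows of $Y_{j}$ are independent, and $Y_{j}^{*}$ agrees with $Y_{j}$ on them unless $Y_{j}$ is rejected. Since $j > \sqrt{n}$, Lemma~\ref{lem:Poisson} and (T1) show that each of these terms equals
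\[
\frac{b_{j}}{L_{j}^{2}} \big(\nu[\xi]\,\nu[\zeta] + o(1)\big) = \frac{\epsilon_{j}}{j^{2}} \big(\nu[\xi]\,\nu[\zeta] + o(1)\big),
\]
uniformly in $(j, i)$ as $n \to \infty$. For $j^{2} > n$, the number of inner pairs $(j, i)$ differs from $j^{2} - n$ by at most $4j + r$. Using \eqref{eq:errorsum} once more, and $\epsilon_{j} \leq m_{j}$, we obtain from \eqref{eq:inner} that
\[
\mu(G) = \big(\nu[\xi]\,\nu[\zeta] + o(1)\big) \sum_{j^{2} > n} \epsilon_{j}\left(1 - \frac{n}{j^{2}}\right) + o(u_{n}).
\]
The claim now follows from \eqref{eq:mainsum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paint}\ref{p2} and \ref{p3}]
Part \ref{p2} follows from \eqref{eq:small}.

In the situation of \ref{p3}, the towers are disjoint from each other and from $D_{1}$, by (T2). During a passage of an orbit through $W_{j}$, its two-sided name therefore spells out one of the values of $Y_{j}^{*}$. Every pattern occurs in the binary expansion of some $j \geq j_{0}$, and $\mu(B_{j}) > 0$. So every pattern has positive measure.

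Let $W$ be the set of those $x$ for which there are $l \geq j_{0}$ and $0 \leq i < l^{2}$ such that the name of $T^{-i}x$ begins with $0\,1^{l}\,0$. This set lies in the $\sigma$-algebra generated by the translates of $E_{1}$, and it contains every tower. We claim that it contains nothing else.

Each value of $Y_{j}^{*}$ begins and ends with a zero, and $D_{1} \cap T^{-1}D_{1} = \emptyset$. Hence an occurrence of $0\,1^{l}\,0$ with $l \geq j_{0}$ lies within a single passage through some tower $W_{j}$. If it is the flag, then $l = j$, and the $l^{2}$ places starting from its first letter make up this passage. Otherwise $l^{2} < j$, and these places again lie within the passage, because the last $2j$ letters of the word are zeros. Thus $W = \bigcup_{j} W_{j}$, and $D_{1} = E_{1} \setminus W$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:rates}}\label{sec:proofs}

\subsection{Mixing models on the Cantor set}

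Let $0$ denote the zero array in $\Omega$. Every compact open subset of $\Omega \setminus \{0\}$ is a finite disjoint union of cylinders of patterns. Every relatively compact subset of $\Omega \setminus \{0\}$ with null boundary lies between two compact open sets whose measures are arbitrarily close. Hence Proposition~\ref{prop:paint}\ref{p1} says precisely that $(\sigma, \nu)$ is Hopf--Krickeberg mixing on $\Omega \setminus \{0\}$ with rate $(u_{n})$.

\begin{proof}[Proof of Theorem~\ref{thm:rates}\ref{r1}]
Suppose that $\mu(X_{k} \cap T^{-n}X_{k}) = o(u_{n})$ for each $k$. By approximation, the system is of zero type. Choose a countable family of sets of positive measure, each contained in some $X_{k}$, which is dense among the sets of finite measure for the metric $\mu(A \triangle B)$. Let $(D_{k})_{k \in \N}$ list each of its members infinitely often, and apply Proposition~\ref{prop:paint} with $I = \N$.

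By Proposition~\ref{prop:paint}\ref{p2}, the sequence $(E_{k})$ is also dense. It therefore covers $X$ and generates $\mathscr{B}$, up to null sets. As $X$ is standard, $\pi$ is injective outside a null set. So $(\Omega, \nu, \sigma)$ is a model, and it is mixing with rate $(u_{n})$. (If $T$ is invertible, two-sided names give a model in which the map is a homeomorphism.)

Conversely, in a mixing model $(Z, \nu, S)$, let $X_{k}$ be the set of points at distance at least $\eta_{k}$ from $0$. Here $\eta_{k} \downarrow 0$ is chosen so that the corresponding spheres are null sets. Then \eqref{eq:HK} gives the required bound.
\end{proof}

\begin{proof}[Proof of the equivalence of \ref{m1} and \ref{m2} in Theorem~\ref{thm:main}]
Assume \ref{m1} and take any exhaustion. By Lemma~\ref{lem:RV}\ref{RV1}, there is an admissible sequence $(u_{n})$ with $\mu(X_{k} \cap T^{-n}X_{k}) = o(u_{n})$ for all $k$. Now \ref{m2} follows from Theorem~\ref{thm:rates}\ref{r1}.

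For the converse, let $T$ be Hopf--Krickeberg mixing with respect to an infinite, locally finite measure on any locally compact Polish space. The relatively compact sets with null boundary are dense among the sets of finite measure, and they have arbitrarily large measure. Since $\mu(A \cap T^{-n}B) \leq \mu(A)$, relation \eqref{eq:HK} gives $\limsup_{n} u_{n} \leq 1/\mu(B)$. Hence $u_{n} \to 0$, and \ref{m1} follows by approximation.
\end{proof}

\subsection{Universality of the $\alpha$-Farey map}

For invertible $T$, we call a set $D$ of finite measure a \textit{sparse generator} if $D \cap T^{-1}D = \emptyset$ and if, up to null sets, the translates of $D$ cover $X$ and generate $\mathscr{B}$.

\begin{lemma}\label{lem:generator}
Every conservative invertible system of zero type has a sparse generator.
\end{lemma}

\begin{proof}
The sets $D$ of finite measure with $\mu(D \cap T^{-1}D) = 0$ form a complete metric space $\mathcal{M}$. Let $0 < \mu(A) < \infty$ and $\eta > 0$. Let $\mathcal{O}(A, \eta)$ consist of those $D \in \mathcal{M}$ for which the ring generated by the translates of $D$ contains a set at distance less than $\eta$ from $A$. This set is open. By Baire's theorem and separability, it suffices to prove that it is dense.

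Fix $D \in \mathcal{M}$ and $h \geq 2$. The induced map on $A$ is an aperiodic automorphism of a finite measure space. It thus has a Rokhlin tower of height $h$ which covers $A$ up to measure $\eta/4$. Its base $U$ satisfies $\mu(U) \leq \mu(A)/h$ and $U \cap T^{-1}U = \emptyset$. Partition $U$ according to the first $h - 1$ return times to $A$. This yields finitely many disjoint sets $U_{1}, \dots, U_{q} \subseteq U$ such that some finite union of their translates is within $\eta/2$ of $A$. For $N \in \N$, put
\[
D' \coloneqq D \cup \bigcup_{d = 1}^{q} \big( T^{-9^{d}N}U_{d} \cup T^{-3 \cdot 9^{d}N}U_{d} \big)
\quad \text{and} \quad
D'' \coloneqq D' \setminus T^{-1}D'.
\]
Then $D'' \in \mathcal{M}$. As the system is of zero type, $\mu(D' \setminus D'') \to 0$ as $N \to \infty$.

The only way to write $2 \cdot 9^{d}$ as a difference of two numbers from $\{0, 3^{2}, 3^{3}, \dots\}$ is $3 \cdot 9^{d} - 9^{d}$. Expanding the intersection and using zero type again, we find that for each $d$,
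\[
\lim_{N \to \infty} \mu\Big( \big(D'' \cap T^{-2 \cdot 9^{d}N}D''\big) \,\triangle\, T^{-3 \cdot 9^{d}N}U_{d} \Big) = 0.
\]
So for large $N$ every $U_{d}$ is approximated arbitrarily well in the ring generated by the translates of $D''$. Hence $D'' \in \mathcal{O}(A, \eta)$ and $\mu(D \triangle D'') \leq 3\mu(A)/h$ for large $N$. Since $h$ was arbitrary, $\mathcal{O}(A, \eta)$ is dense.
\end{proof}

\begin{proposition}\label{prop:Farey}
Let $(u_{n})$ be admissible. Suppose that $T$ is conservative and invertible, and has a sparse generator $D$ with $\mu(D \cap T^{-n}D) = o(u_{n})$. Then, for every $\alpha$, there is a Farey measure for which $F_{\alpha}$ is Hopf--Krickeberg mixing with rate $(u_{n})$ and has natural extension isomorphic to $T$.
\end{proposition}

\begin{proof}
Since the translates of $D$ cover $X$, the system is of zero type. Apply Proposition~\ref{prop:paint} with $I = \{1\}$ and $D_{1} = D$. By conservativity, almost every name contains infinitely many ones. Thus $\nu(\{0\}) = 0$, and $(\Omega, \nu, \sigma)$ is a conservative, $\sigma$-finite factor of $T$. By Proposition~\ref{prop:paint}\ref{p3}, the measure $\nu$ has full support and the translates of $E_{1}$ generate $\mathscr{B}$. Hence $T$ is the natural extension of this factor.

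The measure $\nu$ has no atoms. Indeed, if $\nu(\{\omega\}) > 0$, then $\omega$ contains infinitely many ones. As $\nu(\{\sigma\omega\}) \geq \nu(\{\omega\})$, we may assume that $\omega \in [1]$. Then $\nu([1] \cap \sigma^{-n}[1]) \geq \nu(\{\omega\})$ for infinitely many $n$, which contradicts zero type.

The map $F_{\alpha}$ is topologically conjugate to the tent map \cite{KMS}. Coding by its two branches therefore gives a continuous surjection $\chi \colon \Omega \to [0, 1]$ with $\chi \circ \sigma = F_{\alpha} \circ \chi$ and $\chi^{-1}(0) = \{0\}$, which is injective outside a countable set. So $\nu \circ \chi^{-1}$ is a Farey measure, and $\chi$ is an isomorphism. Under $\chi$, the preimage of a relatively compact subset of $(0, 1]$ with null boundary is a relatively compact subset of $\Omega \setminus \{0\}$ with null boundary. The mixing property thus follows from Proposition~\ref{prop:paint}\ref{p1}.
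\end{proof}

\begin{proof}[Proof of the equivalence of \ref{m1} and \ref{m3} in Theorem~\ref{thm:main}]
Assume \ref{m1}, and take $D$ from Lemma~\ref{lem:generator}. Lemma~\ref{lem:RV}\ref{RV1} gives an admissible sequence with $\mu(D \cap T^{-n}D) = o(u_{n})$, and Proposition~\ref{prop:Farey} yields \ref{m3}.

Conversely, under \ref{m3} we already know that $(F_{\alpha}, \nu)$ is of zero type. This passes to the natural extension, in which the translates of lifted sets of finite measure are dense among all sets of finite measure.
\end{proof}

\subsection{Rates and counterexamples: proof of Theorem~\ref{thm:rates}\ref{r2} and \ref{r3}}

We use the strong renewal theorem in the following form \cite{GL,E,D}. Let $(a_{n})$ be a probability distribution on $\N$ which has infinite mean and is regularly varying of order $-(1+\delta)$, where $\delta \in (0, 1]$. Let $(r_{n})$ be its renewal sequence and put $w_{n} = \sum_{k \leq n}\sum_{i \geq k} a_{i}$. Then $w_{n}r_{n}$ converges to a positive constant. In particular, $(r_{n})$ is regularly varying of order $\delta - 1$.

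\begin{proof}[Proof of Theorem~\ref{thm:rates}\ref{r2}]
The successive return times to $A_{1}$ are independent with distribution $(a_{n})$. Hence $\mu_{\alpha}(A_{1} \cap F_{\alpha}^{-n}A_{1}) = r_{n}$. The sets $X_{k} \coloneqq \bigcup_{i < k} F_{\alpha}^{-i}A_{1}$ form an exhaustion with $\mu_{\alpha}(X_{k} \cap F_{\alpha}^{-n}X_{k}) = O(1/w_{n})$, so the first claim follows from \ref{r1}.

Now suppose that there is a mixing model with rate $(u_{n})$. Then $\mu_{\alpha}(A \cap F_{\alpha}^{-n}A) \sim u_{n}\mu_{\alpha}(A)^{2}$ for some set $A$ of finite positive measure. Since $\widehat{F}_{\alpha}^{n}(\mathds{1}_{A_{1}}) = r_{n}$ almost everywhere on $A_{1}$, the system is pointwise dual ergodic \cite[Proposition 3.7.5]{A97}. That is,
\[
\sum_{k \leq n} \widehat{F}_{\alpha}^{k}(\mathds{1}_{A}) \sim \mu_{\alpha}(A) \sum_{k \leq n} r_{k} \quad \text{almost everywhere}.
\]
Integrating over $A$ and applying Fatou's lemma gives $\liminf_{n} \sum_{k \leq n} u_{k} \big/ \sum_{k \leq n} r_{k} \geq 1$. By Karamata's theorem, $\liminf_{n} u_{n}/r_{n} > 0$, and so $\liminf_{n} w_{n}u_{n} > 0$.
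\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}\ref{r3}]
Let $-\gamma$ be the order of $(u_{n})$ and fix $0 < \delta < 1 - \gamma$. Let $T$ be the shift on $\{0, 1\}^{\Z}$ and put $D \coloneqq \{x : x_{0} = 1,\ x_{1} = 0\}$. For $s \in \{2, 3\}$, let $\mu_{s}$ be the invariant measure of the renewal process whose lifetime distribution is proportional to $n^{-1-\delta}\mathds{1}_{\{n \geq s\}}$. Thus $\mu_{s}(D) = 1$, the translates of $D$ cover almost every point, and on $D$ the distances between successive ones are independent with this distribution.

The measure $\mu \coloneqq \mu_{2} + \mu_{3}$ is infinite, non-atomic and conservative. It is not ergodic, since the word $101$ occurs in $\mu_{2}$-almost every sequence and in $\mu_{3}$-almost none. The set $D$ is a sparse generator, and the strong renewal theorem gives
\[
\mu(D \cap T^{-n}D) = O(n^{\delta - 1}) = o(u_{n}).
\]
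Proposition~\ref{prop:Farey} provides a Farey measure $\nu$ such that $(F_{\alpha}, \nu)$ is Hopf--Krickeberg mixing with rate $(u_{n})$ and has natural extension $(T, \mu)$. The natural extension of a conservative ergodic system is ergodic \cite[Section 3.1]{A97}. Hence $(F_{\alpha}, \nu)$ is not ergodic.
\end{proof}

\end{document}
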